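\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\d{\,\mathrm d}
\newcommand\A{\mathcal A}
\newcommand\RR{\mathcal R}
\newcommand\wD{\widetilde D}
\newcommand\nT[1]{|\!|\!|#1|\!|\!|_T}
\newcommand\Proof{\noindent{\it Proof.} }
\newcommand\QED{\hfill$\Box$\medskip}

\begin{document}

\begin{center}\LARGE\bfseries
Long-time stability of the leap-frog (Yee) scheme with perfectly matched layers of arbitrary profile
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract:}
The staggered leap-frog scheme closed by B\'erenger's perfectly matched layers is proved to be stable for long times under the classical CFL condition. The absorption profiles are arbitrary nonnegative functions, and edges and corners are included. For Maxwell's equations and acoustics in a homogeneous medium, the a-priori estimate loses no derivative, is independent of the mesh and of the profiles, and has the optimal growth in time up to a power of a logarithm. With scatterers, stability uniform in the mesh and the profiles holds on bounded time intervals, and the error caused by the layers tends to zero however slowly their number of cells grows. Isotropic elastodynamics and the undiscretised B\'erenger system are treated as further examples.

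\section{Introduction -- absorbing layers in explicit schemes}

Electromagnetic, acoustic and elastic waves in a homogeneous medium obey a system of the form
\begin{align}\label{wave}
\dot u=L(\nabla)u+f,\qquad L(\kappa)=\sum_{j=1}^d\kappa_jA_j,\qquad
A_j=\begin{pmatrix}0&B_j^\top\\B_j&0\end{pmatrix},
\end{align}
with real constant matrices $B_j$. The unknown $u=(v,w)$ consists, after scaling, of the electric and magnetic fields, or of the velocity and the stress. We consider isotropic media with $r\in\{1,2\}$ wave speeds $c_i>0$, by which we mean that
\begin{align}\label{iso}
L(\kappa)\prod_{i=1}^r\big(L(\kappa)^2-c_i^2q(\kappa)\big)=0\quad\text{for }\kappa\in\mathbb C^d,
\qquad q(\kappa):=\sum_{j=1}^d\kappa_j^2.
\end{align}
Maxwell's equations and acoustics have $r=1$, and elastodynamics has $r=2$. We put $c=\max_ic_i$.

The standard explicit method for \eqref{wave} is the staggered \emph{leap-frog scheme} \cite{Yee,Vir}, known in electromagnetics as FDTD. Its time step $\tau$ and mesh sizes $h_j$ are tied by the \emph{CFL condition}
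\begin{align}\label{CFL}
c\,\tau\Big(\sum_{j=1}^dh_j^{-2}\Big)^{1/2}\le\nu<1.
\end{align}
Open space is imitated by B\'erenger's \emph{perfectly matched layers} \cite{Ber,ChW,CoT}. Near the walls of a box, one splits $u=\sum_ju^{(j)}$ and solves
\begin{align}\label{Ber}
\dot u^{(j)}+\sigma_j(x_j)u^{(j)}=A_j\partial_ju
\end{align}
with absorption profiles $\sigma_j\ge0$ vanishing in the region of interest.

The question is whether \eqref{CFL} keeps the combined scheme stable over long times. The profiles are necessarily variable, so Fourier analysis does not answer it. Gronwall's inequality gives at best a factor $\exp(CT\max\sigma_j)$ on $[0,T]$. In practice the layers are a few cells thick and $\max\sigma_j$ is of the order $1/h_j$, so this factor is exponential in the \emph{number of time steps}.

We answer the question affirmatively. For the three-dimensional Maxwell equations, with sources and observations in a box $\varOmega$ at a distance of the order $\ell$ from the layers, we prove the discrete estimate
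\begin{align}\label{main}
\|u\|_{L^2((0,T)\times\varOmega)}\le C\,T\log^3\!\Big(2+\frac T\ell\Big)\|f\|_{L^2((0,T)\times\varOmega)}
\end{align}
with $C$ depending only on $c$ and $\nu$. The factor $T$ cannot be improved.

The starting point is an idea of Roub\'\i\v cek, Panagiotopoulos and Tsogka \cite{RPT}, devised for inelastic solids. They insert a mid-point step for dissipative internal variables between the two leap-frog steps. Under the test by time averages, the dissipation then keeps its sign whatever its size, and it does not enter the CFL condition. The layers can be written in this way, too. They have no usable total energy, but the dissipation inequality survives in each coordinate direction separately, for complex wave numbers in a sector. The main new step, Lemma~\ref{lem-1D}, converts these one-dimensional inequalities into bounds which can be multiplied.

The article is arranged in this way. Section~\ref{sec-int} writes the layers by means of internal variables. Section~\ref{sec-disc} presents the scheme and its energetics. Stability and convergence are proved in Section~\ref{sec-anal}, and Section~\ref{sec-exa} applies the results to concrete systems.

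Let us compare with what is known; a survey is in \cite{DuK}. The split system is only weakly well posed \cite{AbG}. B\'ecache and Joly \cite{BeJ} proved time-uniform stability of Yee's scheme for a two-dimensional layer with constant absorption. Corners and three-dimensional acoustics, again with constant absorption, are in \cite{BeP,BGIK}. Semi-discrete Galerkin methods are analysed in \cite{DGK} for element-wise constant damping, and in \cite{LDK}, where the bound for variable damping grows exponentially. For the undiscretised scalar wave equation, long-time results based on explicit representations or special profiles are in \cite{DiJ,ChWu}, and arbitrary profiles in a waveguide, hence without corners, are in \cite{BeK}. Well-posedness with variable absorption, in exponentially weighted norms, is proved in \cite{HPR,HaR}; the latter paper has an absorbing outer boundary, which we do not treat. We know of no earlier subexponential estimate for the fully discrete scheme with variable profiles and corners, nor of one which is uniform in the profiles.

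\section{The layers as dissipative internal variables}\label{sec-int}

To each direction $j$ we attach an internal variable $z_j$ and a ``stretched derivative'' $g_j$, both with as many components as $u$. In a box, we consider
\begin{subequations}\label{cont}
\begin{align}
&a_jg_j+\sigma_jz_j=\partial_ju,\qquad \dot z_j+\alpha_jz_j=g_j,\label{cont-z}\\
&M\dot u+Nu=\sum_{j=1}^dA_jg_j+f,
\end{align}
\end{subequations}
where $u,z_j,g_j,f$ vanish for $t\le0$. The \emph{profiles} are any functions
\begin{align}\label{prof}
a_j=a_j(x_j)\ge1,\qquad\sigma_j=\sigma_j(x_j)\ge0,\qquad\alpha_j=\alpha_j(x_j)\ge0.
\end{align}
Eliminating $g_j$ from \eqref{cont-z} gives the creep-type flow rule $a_j\dot z_j+(a_j\alpha_j{+}\sigma_j)z_j=\partial_ju$. For $a_j=1$ and $\alpha_j=0$, the fields $u^{(j)}=A_jz_j$ satisfy \eqref{Ber}. The general case is the frequency-shifted layer of \cite{KuM}.

The real symmetric matrices $M(x)\ge I$ and $N(x)\ge0$ describe a scatterer, e.g.\ its permittivity, permeability and conductivity. They are block diagonal with respect to $(v,w)$. No regularity is required.

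We fix a closed box $\varOmega$ with edges parallel to the axes, and a length $\ell>0$. Writing $\varOmega_b$ for the closed $b$-neighbourhood of $\varOmega$ in the maximum norm, we assume that
\begin{align}\label{geom}
M=I,\ N=0\ \text{ outside }\varOmega,\qquad a_j=1,\ \sigma_j=0\ \text{ on }\varOmega_{3\ell}.
\end{align}
Multiplication by the characteristic function of $\varOmega_{2\ell}$ is denoted by $P$. Throughout, \eqref{iso}, \eqref{CFL}, \eqref{prof} and \eqref{geom} are in force, and \emph{$C$ denotes constants depending only on $d$, the matrices $A_j$, the speeds $c_i$, and $\nu$}.

\section{The staggered discretisation and its energetics}\label{sec-disc}

Let the box be $\prod_j(0,n_jh_j)$, with $h_j\le\ell$, and put $h=\min_jh_j$. In the direction $j$ we use the nodes $mh_j/2$, $0<m<2n_j$, and the difference
\[
(D_jy)_m=\frac{y_{m+1}-y_{m-1}}{h_j},\qquad y_0=y_{2n_j}=0.
\]
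It is skew-adjoint and $\|D_j\|\le2/h_j$. Grid functions form a tensor product, normed by $\|y\|^2=h_1\cdots h_d\sum_x|y(x)|^2$, and operators belonging to different directions commute. We keep every component at every node. The usual spatially staggered schemes are restrictions to invariant subspaces, cf.\ Section~\ref{sec-exa}, so all estimates apply to them. Note that $L(D)$ is skew-adjoint and, by \eqref{iso} and \eqref{CFL}, $\tau\|L(D)\|\le2\nu$.

In time, we write
\[
\delta_\tau y(t)=\frac{y(t{+}\frac\tau2)-y(t{-}\frac\tau2)}\tau,\qquad
\mu_\tau y(t)=\frac{y(t{+}\frac\tau2)+y(t{-}\frac\tau2)}2.
\]
The scheme is
\begin{subequations}\label{scheme}
\begin{align}
&\text{1) advance $z_j$:}&&a_j\delta_\tau z_j+(a_j\alpha_j{+}\sigma_j)\mu_\tau z_j=D_ju,\\
&\text{2) evaluate $g_j$:}&&g_j=\delta_\tau z_j+\alpha_j\mu_\tau z_j,\\
&\text{3) advance $u$:}&&M\delta_\tau u+N\mu_\tau u=\textstyle\sum_jA_jg_j+f.
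\end{align}
\end{subequations}
Here $v$ lives at the times $k\tau$ and $w$ at the times $(k{+}\frac12)\tau$. At $t=k\tau$, the three steps use $v(t)$ to produce $w(t{+}\frac\tau2)$; at the next half-step the roles are exchanged. Only node-wise equations are solved. Components are set to zero at the times where they do not live, everything vanishes for $t\le0$, and
\[
\nT u^2:=\tau\sum_{0\le t\le T}\|u(t)\|^2,
\]
all sums over $t$ being taken in $\frac\tau2\mathbb Z$. Initial data are represented by sources acting during one time step. B\'erenger's exponential time stepping is the special case $\alpha_j=0$, $a_j=\frac12\tau\sigma_j\coth(\frac12\tau\sigma_j)$.

\emph{Without layers}, i.e.\ for $g_j=D_ju$, we test (\ref{scheme}c) by $\mu_\tau u$. With $B=\sum_jB_jD_j$ and $u^k=(v^k,w^{k-1/2})$, the twisted energy
\[
\mathfrak E^k=\tfrac12\langle Mu^k,u^k\rangle+\tfrac\tau2\langle Bv^k,w^{k-1/2}\rangle\ge\tfrac{1-\nu}2\|u^k\|^2
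\]
satisfies $\mathfrak E^{k+1}-\mathfrak E^k\le\tau\sum\langle f,\mu_\tau u\rangle$, summed over $t=k\tau$ and $t=(k{+}\frac12)\tau$. Hence
\begin{align}\label{cavity}
\max_{t\le T}\|u(t)\|\le C\tau\sum_{t\le T}\|f(t)\|\qquad\text{in the absence of layers}.
\end{align}

To include the layers, we use the transform $\hat u(s)=\tau\sum_te^{-st}u(t)$ with $s=\gamma+i\omega$, $\gamma>0$, $|\omega|\le\pi/\tau$. The symbols of $\delta_\tau$ and $\mu_\tau$, and their ratio, are
\[
\lambda=\tfrac2\tau\sinh\tfrac{s\tau}2,\qquad\mu=\cosh\tfrac{s\tau}2,\qquad p=\lambda/\mu.
\]
The scheme becomes $\A(s)\hat u=\hat f$, where
\begin{align}\label{A}
\A=\lambda M+\mu N-L(\wD),\qquad\wD_j=S_j^{-1}D_j,\qquad S_j=a_j+\frac{\sigma_j}{\alpha_j+p}.
\end{align}
We write $\A_0=\lambda-L(\wD)$ for the operator without the scatterer, and $\A_1=\lambda M+\mu N-L(D)$ for the one without the layers. Putting $s\tau/2=\xi+i\eta$, we have
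\begin{align}\label{lambda}
\Re\lambda=\tfrac2\tau\sinh\xi\cos\eta,\qquad|\lambda|^2=\tfrac4{\tau^2}(\sinh^2\xi+\sin^2\eta),
\qquad|\lambda|\ge\max\big(\gamma,\tfrac2\pi|\omega|\big).
\end{align}
Moreover $\Re(\lambda\bar\mu)=\frac2\tau\sinh\xi\cosh\xi$, $|\Im\mu|\le\sinh\xi$ and $|\mu|\le\cosh\xi$. The test by the average thus gives $\Re\langle\A_1y,\mu y\rangle\ge\frac2\tau\sinh\xi\,(\cosh\xi-\nu)\|y\|^2$, so that
\begin{align}\label{A1}
\|\A_1(s)^{-1}\|\le\frac1{(1-\nu)\gamma}.
\end{align}
The same bound holds on the infinite grid.

The coefficients being real, we may assume $\omega\ge0$. Then $\lambda$, $\mu$ and $p$ lie in the closed first quadrant, $\Re p>0$, and $\arg p\le\arg\lambda$ because $\lambda=p\mu$. For any $\psi\in[\arg\lambda,\frac\pi2)$, the diagonal matrix $S=S_j$ therefore has the property that
\begin{align}\label{sector}
\text{all diagonal entries of $S-I$ lie in }\{te^{-i\theta};\ t\ge0,\ 0\le\theta\le\psi\}.
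\end{align}
This is what the mid-point rule provides, regardless of the size of $\tau\sigma_j$. For $\kappa$ in the sector
\[
G=\{te^{i\theta};\ t\ge0,\ \psi-\tfrac\pi2\le\theta\le\tfrac\pi2\},
\]
the entries of $\kappa(S-I)$ have nonnegative real parts. For any skew-adjoint $D$, we obtain the \emph{one-dimensional dissipation inequality}
\begin{align}\label{diss}
\Re\langle(\kappa S-D)y,y\rangle\ge\Re\kappa\,\|y\|^2\qquad\text{for }\kappa\in G.
\end{align}

\section{Stability for long times and convergence}\label{sec-anal}

For an interval $J$, let $Z(J)=\{ite^{i\theta};\ t\in\mathbb R,\ \theta\in J\}$, and let $Z_\rho(J)$ be the open $\rho$-neighbourhood of this double sector. The complement of $Z([0,\psi])$ consists of the interiors of $G$ and $-G$. For a matrix-valued holomorphic function $\varphi$ we put, as usual,
\[
\varphi(\wD)=\frac1{2\pi i}\oint(\kappa-\wD)^{-1}\otimes\varphi(\kappa)\d\kappa.
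\]
Contour integrals for sums of commuting operators go back to \cite{DaG}, and the tensor structure of Cartesian layers was used at a fixed frequency in \cite{KiP}. Taking norms under the integral would cost here one power of the number of time steps per direction. We avoid this by splitting off the Hermitian part of the resolvent, a device from the theory of the numerical range \cite{DeD,CrP}, and by comparing with the resolvent without layers.

\begin{lemma}[One direction.]\label{lem-1D}
Let $D$ be a skew-adjoint matrix, let a diagonal matrix $S$ satisfy \eqref{sector} with $\frac\pi4\le\psi<\frac\pi2$, and let $\wD=S^{-1}D$. Then the spectrum of $\wD$ lies in $Z([0,\psi])$. If $\varphi$ is holomorphic on $Z_\rho([0,\psi])$, with values in matrices of any size and $\|\varphi\|\le1$, then
\begin{subequations}\label{calc}
\begin{align}\label{calc-a}
\|\varphi(\wD)S^{-1}\|\le C\log\big(2+\|D\|/\rho\big).
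\end{align}
If moreover $Q$ and $\chi$ are diagonal, $Q$ is an orthogonal projection, $Q\chi=Q$, $\chi S=\chi$, and $\|D\chi-\chi D\|\le1/\ell$, then
\begin{align}\label{calc-b}
\|Q\varphi(\wD)Q\|\le C\log\big(2+1/(\rho\ell)\big).
\end{align}
\end{subequations}
The constant $C$ is absolute.
\end{lemma}

\Proof
\emph{Step 1: resolvents.} Put $F(\kappa)=(\kappa S-D)^{-1}=(\kappa-\wD)^{-1}S^{-1}$ and $F_0(\kappa)=(\kappa-D)^{-1}$. By \eqref{diss}, $F$ exists in the interior of $G$, and there
\[
\|F(\kappa)\|\le1/\Re\kappa,\qquad F(\kappa)+F(\kappa)^*\ge0.
\]
The same is true for $F_0$. Replacing $D$ by $-D$ covers $-G$, which proves the claim on the spectrum.

For \eqref{calc-a} we set $Q=I$. For \eqref{calc-b} we note that $S^{-1}Q=Q$. In both cases we have to estimate $Q\varphi(\wD)S^{-1}Q$. Let $\varPhi=Q(F-F_0)Q$. In the second case,
\begin{align}\label{comm}
\chi(\kappa S-D)=(\kappa-D)\chi+(D\chi-\chi D),\quad\text{whence}\quad\varPhi=-QF_0(D\chi-\chi D)FQ.
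\end{align}
Thus $\|\varPhi(\kappa)\|\le\beta(\Re\kappa)$ in the interior of $G$, where
\begin{align}\label{beta}
\beta(t)=\frac2t\ \text{ in the first case},\qquad\beta(t)=\min\Big(\frac2t,\frac1{\ell t^2}\Big)\ \text{ in the second}.
\end{align}
Put $\delta=\rho/2$, $R=2\|D\|+2\rho$ and $\varLambda=1+\int_\delta^{3R}\beta(t)\d t$. Up to an absolute factor, $\varLambda$ is bounded by the respective logarithm in \eqref{calc}. Since $\|S^{-1}\|\le1$, the Neumann series gives
\begin{align}\label{arc}
\|\varPhi(\kappa)\|\le4/R\qquad\text{for }|\kappa|\ge R-\rho.
\end{align}

\emph{Step 2: the contour.} Let $\kappa_0=\delta(1+i)$, an interior point of $G$. Let $\mathcal O$ be the disc $\{|\kappa|<R\}$ with the two sectors $\pm(\kappa_0+G)$ removed. It contains the spectra of $D$ and $\wD$. If $\kappa\in G$ and $\kappa-\kappa_0$ is not interior to $G$, then the segment joining these two points meets $\partial G$. As $|\kappa_0|<\rho$, it follows that $\overline{\mathcal O}\subset Z_\rho([0,\psi])$. Hence
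\[
Q\varphi(\wD)S^{-1}Q=Q\varphi(D)Q+\frac1{2\pi i}\int_{\partial\mathcal O}\varPhi\otimes\varphi\d\kappa,
\]
and $\|\varphi(D)\|\le1$ by the spectral theorem. The two circular arcs of $\partial\mathcal O$ contribute at most $C$, by \eqref{arc}.

Let $\varGamma_\theta$ be the segment going from $\kappa_0$ in the direction $e^{i\theta}$ up to the circle $|\kappa|=R$. The rest of $\partial\mathcal O$ consists of $\pm\varGamma_{\psi-\pi/2}$ and $\pm\varGamma_{\pi/2}$. The substitution $(D,\kappa)\to(-D,-\kappa)$ reduces the minus signs to the plus signs. For $\psi-\frac\pi2\le\theta\le\frac\pi4$, we have $\cos\theta\ge1/\sqrt2$ and so
\begin{align}\label{ray}
\int_{\varGamma_\theta}\|\varPhi\|\,|\mathrm d\kappa|\le\int_0^{2R}\beta\big(\delta+t/\sqrt2\big)\d t\le\sqrt2\varLambda.
\end{align}
Only the vertical segment $\varGamma_{\pi/2}$ remains.

\emph{Step 3: the vertical segment.} There $\kappa=\delta+it$, and we write
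\[
\varPhi=H-H_0-\varPhi^*,\qquad H=Q(F+F^*)Q\ge0,\qquad H_0=Q(F_0+F_0^*)Q\ge0.
\]
Since $|\langle(H\otimes\varphi)y,y'\rangle|\le\|(H^{1/2}\otimes I)y\|\,\|(H^{1/2}\otimes I)y'\|$, the Cauchy--Schwarz inequality yields
\[
\Big\|\int H\otimes\varphi\d t\Big\|\le\Big\|\int H\d t\Big\|,
\]
and likewise for $H_0$. On an eigenvector of $D$ with the eigenvalue $it_0$, the matrix $F_0+F_0^*$ acts as $2\delta/(\delta^2+(t-t_0)^2)$. Thus $\|\int H_0\d t\|\le2\pi$. By Cauchy's theorem, $\int_{\varGamma_{\pi/2}}\varPhi\d\kappa$ equals the integral over $\varGamma_0$ followed by an arc of $|\kappa|=R$. By \eqref{arc} and \eqref{ray}, its norm is at most $C\varLambda$. As $H=H_0+\varPhi+\varPhi^*$, we get $\|\int H\d t\|\le C\varLambda$.

Finally, on $\varGamma_{\pi/2}$ the function $\varPhi^*$ coincides with $\varPhi^\sharp(\kappa):=\varPhi(2\delta-\bar\kappa)^*$. Consider the closed part of the disc between $\varGamma_{\pi/2}$ and $\varGamma_{3\pi/4}$. The reflection $\kappa\mapsto2\delta-\bar\kappa$ maps it into $\kappa_0+G$, so $\varPhi^\sharp$ is holomorphic on it. It lies in $\kappa_0+Z([0,\psi])$ because $\psi\ge\frac\pi4$, so $\varphi$ is holomorphic on it, too. We may therefore move $\int\varPhi^\sharp\otimes\varphi\d\kappa$ to $\varGamma_{3\pi/4}$ and an arc. On the arc, \eqref{arc} applies. On the segment, $\|\varPhi^\sharp(\kappa_0+te^{3\pi i/4})\|\le\beta(\delta+t/\sqrt2)$. This last contribution is again at most $C\varLambda$.
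\QED

\begin{lemma}[The symbol.]\label{lem-symb}
Let $J=[\theta_0,\theta_0{+}\psi]$ with $\psi<\frac\pi2$, let $\lambda\ne0$ with $\arg\lambda\in J$, and let $\rho=|\lambda|\cos\psi/(4c\sqrt d)$. Then, for $\kappa\in Z_\rho(J)^d$,
\begin{align}\label{symb}
|\lambda^2-c_i^2q(\kappa)|\ge\frac{\cos\psi}C\big(|\lambda|^2+|\kappa|^2\big)\quad\text{and}\quad
\|(\lambda-L(\kappa))^{-1}\|\le\frac C{|\lambda|\cos^r\psi}.
\end{align}
\end{lemma}

\Proof
Take $\kappa'\in Z(J)^d$ with $c|\kappa-\kappa'|\le\frac14|\lambda|\cos\psi$. The numbers $\lambda^2$ and $-(\kappa_j')^2$ lie in one sector of the opening $2\psi$. Projection onto its axis gives $|\lambda^2-c_i^2q(\kappa')|\ge X\cos\psi$ with $X=|\lambda|^2+c_i^2|\kappa'|^2$. On the other hand,
\[
c_i^2|q(\kappa)-q(\kappa')|\le2c_i^2|\kappa'||\kappa-\kappa'|+c_i^2|\kappa-\kappa'|^2\le\tfrac5{16}X\cos\psi.
\]
This proves the first estimate. By \eqref{iso} and polynomial division,
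\begin{align}\label{div}
(\lambda-L(\kappa))\,\varPi(\lambda,\kappa)=\lambda\prod_{i=1}^r\big(\lambda^2-c_i^2q(\kappa)\big)
\end{align}
with a matrix polynomial $\varPi$, homogeneous of degree $2r$. The second estimate follows.
\QED

\begin{proposition}[Long-time stability.]\label{prop-stab}
Let $M=I$ and $N=0$. For any profiles \eqref{prof}, the homogeneous scheme \eqref{scheme} has no nonzero solution proportional to $e^{st}$ with $\Re s>0$. If $r=1$, $f=Pf$ and $T\ge\tau$, then
\begin{subequations}\label{est}
\begin{align}
\nT{Pu}&\le CT\log^d(2+T/\ell)\,\nT f,\label{est-a}\\
\nT u&\le CT\log^d(2+T/h)\,\nT f.\label{est-b}
\intertext{If moreover $f$ is supported in $\varOmega$, then}
\max_{t\le T}\|u(t)|_\varOmega\|&\le C(1+T/\ell)^2\log^d(2+T/\ell)\ \tau\sum_{t\le T}\|f(t)\|.\label{est-c}
\end{align}
\end{subequations}
For $r=2$, \eqref{est-a} and \eqref{est-b} hold with $T\nT{\delta_\tau f}$ in place of $\nT f$.
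\end{proposition}

\Proof
We first show that $\A_0(s)$ is invertible for all $\gamma>0$, and that
\begin{subequations}\label{res}
\begin{align}
\|P\A_0^{-1}P\|&\le C\gamma^{-r}|\lambda|^{r-1}\log^d\big(2+1/(\gamma\ell)\big),\label{res-a}\\
\|\A_0^{-1}(S_1\cdots S_d)^{-1}\|&\le C\gamma^{-r}|\lambda|^{r-1}\log^d\big(2+1/(\gamma h)\big).\label{res-b}
\end{align}
\end{subequations}
Put $\nu_1=(1+\nu)/2$ and distinguish two ranges of frequencies.

Let $\tau|\lambda|\ge2\nu_1$. Since $\|\wD_j\|\le2/h_j$, the CFL condition gives $c^2\sum_j\|\wD_j\|^2\le(\nu/\nu_1)^2|\lambda|^2$. Thus $\|(\lambda^2-c_i^2q(\wD))^{-1}\|\le C|\lambda|^{-2}$. Substituting the commuting operators $\wD_j$ into \eqref{div}, we obtain $\|\A_0^{-1}\|\le C/|\lambda|$. This implies \eqref{res}, because $|\lambda|\ge\gamma$.

Let $\tau|\lambda|<2\nu_1$. By \eqref{lambda}, $\sin\eta<\nu_1$ and $\Re\lambda\ge\gamma(1-\nu_1^2)^{1/2}$. Take $\psi=\max(\arg\lambda,\frac\pi4)$ and $J=[0,\psi]$. Then $|\lambda|\cos\psi\ge\gamma/C$. By Lemma~\ref{lem-symb}, $\varphi(\kappa)=(\lambda-L(\kappa))^{-1}$ is holomorphic and bounded by $C\gamma^{-r}|\lambda|^{r-1}$ on $Z_\rho(J)^d$, with $\rho\ge\gamma/C$. The spectra of all $\wD_j$ lie in $Z(J)$. Hence $\A_0$ is invertible, and its inverse is the iterated Cauchy integral $\varphi(\wD_1,\dots,\wD_d)$.

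Write $\varOmega_{2\ell}=\prod_jI_j$ and $P=P_1\cdots P_d$. The cut-off $\chi_j=\max(0,1-\operatorname{dist}(x_j,I_j)/\ell)$ changes by at most $h_j/(2\ell)$ between adjacent nodes. Thus $\|D_j\chi_j-\chi_jD_j\|\le1/\ell$, while $\chi_jS_j=\chi_j$ by \eqref{geom}. Apply \eqref{calc-b} with $Q=P_1$ in the variable $\kappa_1$. The resulting matrix $P_1\varphi(\wD_1,\kappa_2,\dots,\kappa_d)P_1$ is holomorphic in the other variables, so the lemma applies again in $\kappa_2$, and so on. This proves \eqref{res-a}. In the same way, \eqref{calc-a} gives \eqref{res-b}.

A solution proportional to $e^{st}$ has $\A_0(s)u=0$, so $u=0$, and then $g_j=z_j=0$ by (\ref{scheme}a,b).

Let $r=1$. By causality, we may set $f=0$ for $t>T$. Up to the half-step factor, each block of $\hat u$ is a rational function of $e^{s\tau}$ without poles in $|e^{s\tau}|>1$. Hence its series converges for all $\gamma>0$, and
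\[
2\pi\tau\sum_te^{-2\gamma t}\|u(t)\|^2=\int_{-\pi/\tau}^{\pi/\tau}\|\hat u(\gamma+i\omega)\|^2\d\omega.
\]
We have $S_j\hat f=\hat f$, so \eqref{res} with $\gamma=1/T$ gives (\ref{est}a,b). For $r=2$, we instead continue $f$ so that $\delta_\tau f=0$ for $t>T$, and use $\lambda\hat f=\widehat{\delta_\tau f}$.

For \eqref{est-c}, let $\chi=\max(0,1-\operatorname{dist}(x,\varOmega)/\ell)$, the distance being in the maximum norm. Then
\begin{align}\label{K}
K:=L(D)\chi-\chi L(D)=PKP,\qquad\|K\|\le C/\ell,
\end{align}
and $L(\wD)\chi=L(D)\chi$, $\chi L(\wD)=\chi L(D)$. Normalise $\tau\sum_{t\le T}\|f(t)\|=1$. The solution $u_1$ without layers is bounded by $C$, due to \eqref{cavity}. The difference $u_2=u-\chi u_1$ solves the scheme with layers and the source $Ku_1$. So \eqref{est-a} gives
\[
\nT{Pu_2}\le CT^{3/2}\ell^{-1}\log^d(2+T/\ell).
\]
In turn, $\chi u_2$ solves the scheme without layers and with the source $\chi Ku_1-Ku_2$. By \eqref{cavity},
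\[
\max_{t\le T}\|\chi u_2(t)\|\le CT\ell^{-1}+CT^{1/2}\ell^{-1}\nT{Pu_2}.
\]
Since $u=u_1+\chi u_2$ on $\varOmega$, \eqref{est-c} follows.
\QED

\begin{proposition}[Stability with scatterers.]\label{prop-scat}
Let $r=1$ and $f=Pf$. For any $M$, $N$ and profiles as in Section~\ref{sec-int},
\begin{align}\label{est-scat}
\nT{Pu}\le CTe^{CT/\ell}\,\nT f.
\end{align}
\end{proposition}

\Proof
Let $\A\hat u=\hat f$, and take $\chi$ and $K$ from \eqref{K}. By \eqref{geom},
\begin{align}\label{split}
\A_1(\chi\hat u)=\chi\hat f-K\hat u,\qquad\A_0\big((1-\chi)\hat u\big)=(1-\chi)\hat f+K\hat u.
\end{align}
With $\RR_0=P\A_0^{-1}P$ and $\RR_1=P\A_1^{-1}P$, this gives
\begin{align}\label{glue}
P\hat u=\RR_0\hat f+(\RR_0-\RR_1)(KP\hat u-\chi\hat f).
\end{align}
For $\gamma\ell\ge1$, both $\RR_0$ and $\RR_1$ have norms at most $C/\gamma$, by \eqref{res-a} and \eqref{A1}. So there is $\gamma_*=C/\ell$ such that $\|(\RR_0-\RR_1)K\|\le\frac12$ for $\gamma\ge\gamma_*$, and then $\|P\hat u\|\le C\|\hat f\|/\gamma$. If $\hat f=0$, then $P\hat u=0$, and $\hat u=0$ by \eqref{split}. Thus $\A(s)$ is invertible for $\gamma\ge\gamma_*$. We conclude as before, with $\gamma=\gamma_*+1/T$.
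\QED

Let $u^\infty$ denote the leap-frog solution on the infinite grid, with the same $M$, $N$ and $f$, and with neither layers nor walls. It is the object which the layers should reproduce.

\begin{proposition}[Convergence.]\label{prop-conv}
Let $r=1$, and fix $\varOmega$, $\ell$, $\nu$ and $T$. Consider a sequence of discretisations with $\alpha_j=0$. On each of the $2d$ sides of $\varOmega$, let $a_j$ and $\sigma_j$ be nondecreasing with the distance from $\varOmega$, and let
\begin{align}\label{cons}
h_j\max(a_j+\sigma_j)\to0\qquad\text{and}\qquad h_j\sum\sigma_j\to\infty,
\end{align}
the maximum and the sum being over the nodes $x_j$ on that side. Then there are numbers $\varepsilon\to0$, independent of $M$, $N$ and $f=Pf$, such that
\[
\nT{P(u-u^\infty)}\le\varepsilon\,\nT{\delta_\tau f}.
\]
\end{proposition}

\Proof
Note that $h_j\to0$ and $\tau\to0$. Let $D_j^\infty$ be the difference on the infinite grid, and $\RR_\infty=P(\lambda-L(D^\infty))^{-1}P$. We shall twice use Vitali's theorem in the following form. If a locally bounded sequence of holomorphic matrix functions on a half-plane tends to zero in norm on a real half-line, then it does so locally uniformly. This follows by testing with unit vectors, so the sizes of the matrices may vary.

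\emph{Step 1: one direction, with $s>0$ and $\kappa>0$ fixed.} We drop the index $j$ and put $F=(\kappa S-D)^{-1}$, $F^\infty=(\kappa-D^\infty)^{-1}$. On one side of $I$, number the nodes outwards, $0$ being the last node in $I$ and $n+1$ the wall. The numbers $b_m=h\kappa S_m$ are positive and nondecreasing. By \eqref{cons} and $p\to s$, we have $b_n\to0$ and $\sum_1^nb_m\to\infty$. Define
\[
y_{n+1}=0,\qquad y_n=1,\qquad y_{m-1}=y_{m+1}+b_my_m.
\]
On these nodes, any vector in the range of $FP$ is a multiple of $(y_m)$ on the left side, and of $((-1)^my_m)$ on the right side. Hence
\begin{align}\label{imp}
PFP=\big(\kappa-PDP+h^{-1}(\zeta_+E_++\zeta_-E_-)\big)^{-1}\quad\text{on the range of }P,
\end{align}
where $E_\pm$ project onto the two end nodes of $I$, and $\zeta_\pm=y_1/y_0$ on the respective side. The same formula holds for $PF^\infty P$, with both $\zeta_\pm$ replaced by the positive root $\zeta_\infty$ of $\zeta^{-1}-\zeta=h\kappa$. Clearly $\zeta_\infty\to1$.

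We claim that $\zeta_\pm\to1$, too. The fluxes $e_m=y_my_{m+1}$ satisfy $e_{m-1}-e_m=b_my_m^2$ and $e_n=0$, so $0\le e_m\le e_0$. As $y_m\ge1$ for even $n-m$ and $b_m$ is monotone, $e_0\ge\frac12\sum_1^nb_m$. Summing the identities $y_{m-1}^2-y_{m+1}^2=b_m(e_{m-1}+e_m)$ with alternating signs, we get
\[
y_0^2-y_1^2+(-1)^{n-1}=b_1e_0+\sum_{m=1}^{n-1}(-1)^m(b_{m+1}-b_m)e_m.
\]
Division by $e_0$ gives $|\zeta_\pm^{-1}-\zeta_\pm|\le b_n+2/\sum_1^nb_m\to0$, as claimed.

Testing the equation behind \eqref{imp} by its solution, we obtain $\|E_\pm FP\|^2\le h/(\kappa\zeta_\pm)$. Likewise, for the adjoint, $\|PF^\infty E_\pm\|^2\le h/(\kappa\zeta_\infty)$. By the resolvent identity, $\varPsi:=P(F-F^\infty)P$ satisfies
\[
\|\varPsi(\kappa)\|\le\sum_\pm\frac{|\zeta_\pm-\zeta_\infty|}{\kappa\sqrt{\zeta_\pm\zeta_\infty}}\to0.
\]
Conjugation by $(-1)^m$ changes the signs of $D$ and $D^\infty$, so the same holds for $\kappa<0$. Since $S$ is now real, $F$ and $F^\infty$ are bounded by $1/|\Re\kappa|$ off the imaginary axis. The identity \eqref{comm} remains valid with $\chi_j$ regarded as a map into the infinite grid. Thus $\|\varPsi(\kappa)\|\le\beta(|\Re\kappa|)$ with the second $\beta$ of \eqref{beta}. By Vitali's theorem, $\|\varPsi(\kappa)\|\to0$ whenever $\Re\kappa\ne0$.

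\emph{Step 2: all directions, with $s>0$ fixed.} Here $\lambda\ge s$ is real. By Lemma~\ref{lem-symb} with $J=[-\frac\pi8,\frac\pi8]$, the function $\varphi=(\lambda-L(\cdot))^{-1}$ is bounded by $C/s$ on $Z_\rho(J)^d$ for a fixed $\rho>0$. Let $\varGamma=\{|\Re\kappa|=\frac\rho2+|\Im\kappa|\tan\frac\pi8\}$. In $\RR_0=P\varphi(\wD_1,\dots,\wD_d)P$, replace $\wD_j$ by $D_j^\infty$, one $j$ at a time. The $j$-th difference is
\[
\frac1{2\pi i}\int_\varGamma\varPsi_j(\kappa)\otimes\varphi_j(\kappa)\d\kappa,
\]
where $\varphi_j$ is $\varphi$ evaluated at the operators of the other directions $k$ and compressed by $P_k$. Arcs at infinity do not contribute, as $\varPsi_j=O(|\kappa|^{-2})$ on a fixed grid. We have $\|\varphi_j\|\le C/s$, because $S_k^{1/2}\wD_kS_k^{-1/2}$ and $D_k^\infty$ are skew-adjoint and $S_k^{\pm1/2}P_k=P_k$. The majorant $\beta(|\Re\kappa|)$ is integrable on $\varGamma$. By dominated convergence, $\|\RR_0(s)-\RR_\infty(s)\|\to0$.

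\emph{Step 3: complex $s$.} By \eqref{res-a} and \eqref{A1}, $\|\RR_0-\RR_\infty\|\le C/\gamma$. So Vitali's theorem extends the convergence, locally uniformly, to $\Re s>0$. Fix $\gamma=\gamma_*+1/T$. As $|\lambda|\ge\max(\gamma,2|\omega|/\pi)$, we obtain
\[
\sup_{|\omega|\le\pi/\tau}|\lambda|^{-1}\|\RR_0-\RR_\infty\|\to0.
\]
The function $\hat u^\infty$ satisfies \eqref{glue} with $\RR_\infty$ in place of $\RR_0$, and $\|\hat u^\infty\|\le C\|\hat f\|/\gamma$. Subtracting the two identities gives $\|P(\hat u-\hat u^\infty)\|\le C\|\RR_0-\RR_\infty\|\,\|\hat f\|$. It remains to continue $f$ so that $\delta_\tau f=0$ for $t>T$ and to use Parseval's identity.
\QED

\begin{remark}[Thin layers.]\upshape
A polynomially graded layer of $n$ cells with $a_j=1$ and $h_j\max\sigma_j=n^{-1/2}$ satisfies \eqref{cons} as soon as $h_j\to0$ and $n\to\infty$, however slowly. Its thickness may tend to zero. Under Proposition~\ref{prop-conv}, with $\nT{\delta_\tau f}$ bounded, $Pu$ converges to the exact whole-space solution whenever $Pu^\infty$ does.
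\end{remark}

\begin{remark}[Other differences.]\upshape
The proof of (\ref{est}a,b) uses only that $D_j$ is skew-adjoint and acts in the direction $j$, together with the bounds on $\|D_j\|$ and on the commutator. It thus covers skew-adjoint differences of higher order, under the condition $c\tau(\sum_j\|D_j\|^2)^{1/2}\le2\nu$.
\end{remark}

\begin{remark}[Scope.]\upshape
The estimates concern the physical field $u$. Polynomial growth of the auxiliary fields, as found in \cite{AbG}, is not excluded. We do not claim that the logarithms, or the power in \eqref{est-c}, are optimal. Isotropy cannot simply be dropped, since anisotropic layers may be unstable already for constant absorption \cite{BFJ}.
\end{remark}

\section{Particular wave systems}\label{sec-exa}

\subsection{Maxwell's equations}

Here $d=3$, $u=(E,H)$ and $L(\kappa)u=c(\kappa\times H,-\kappa\times E)$, so $L^3=c^2qL$ and $r=1$. Let $M$ and $N$ be diagonal. Keep $E_j$ only at the nodes whose index is odd in the direction $j$ and even in the other two, and $H_j$ at the nodes of the opposite parities. This subspace is invariant. On it, \eqref{scheme} is Yee's scheme with layers backed by a perfect conductor, and \eqref{est-a} implies \eqref{main}.

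If $f$ is constant for $t>0$ and is a discrete gradient supported in $\varOmega$, then $L(D)f=0$. The field $u$ then grows linearly in time, for any profiles. Thus the factor $T$ in \eqref{main} is necessary.

Since the estimate does not depend on the mesh, it passes to the differential equations.

\begin{proposition}[The undiscretised layers.]
Let the $\sigma_j\ge0$ be continuous and vanish on $\varOmega_{3\ell}$. For $f\in L^2((0,T)\times\varOmega)$, the solution of B\'erenger's Maxwell system in vacuum, in a perfectly conducting box and with zero initial data, satisfies \eqref{main} with $C$ depending only on $c$.
\end{proposition}

\Proof
We use the well-known unsplit form \cite{Ged}. With $S_j=1+\sigma_j/s$, the field $\tilde u=(S_j\hat E_j,S_j\hat H_j)_j$ equals $\hat u$ on $\varOmega$ and solves
\begin{align}\label{upml}
(s\varTheta-\mathcal L)\tilde u=\hat f.
\end{align}
Here $\varTheta$ multiplies the $j$-th components by $S_1S_2S_3/S_j^2$, and $\mathcal L$ is the skew-adjoint Maxwell operator of the box. As $s(\varTheta-I)$ is bounded for $\Re s\ge1$, \eqref{upml} has a unique $L^2$-solution for large $\Re s$. This defines $u$.

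By density and causality, it suffices to consider $f\in C_c^\infty((0,\infty)\times\operatorname{int}\varOmega)$. Let $h_j\to0$ with $\nu=\frac12$. The same substitution turns Yee's scheme into $(\lambda\varTheta_h-L(D))\tilde u_h=\hat f_h$, where $\varTheta_h$ is formed with $p$ instead of $s$. For fixed $s$ with $\Re s$ large, \eqref{A1} and a Neumann series bound $\tilde u_h$ in $L^2$. Test by products of sines and cosines satisfying the boundary conditions. These span a core of $\mathcal L$, so every weak limit solves \eqref{upml}, and $\tilde u_h\rightharpoonup\tilde u$. By \eqref{res-a} and Vitali's theorem, $\hat u|_\varOmega$ extends holomorphically to $\Re s>0$, with
\[
\|\hat u\|_{L^2(\varOmega)}\le C\gamma^{-1}\log^3\big(2+1/(\gamma\ell)\big)\|\hat f\|_{L^2(\varOmega)}.
\]
The Paley--Wiener theorem with $\gamma=1/T$ gives \eqref{main}.
\QED

\subsection{Acoustics and isotropic elastodynamics}

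Acoustics has $\sum_j\kappa_jB_jv=c\,\kappa\cdot v$ and $r=1$, so all of Section~\ref{sec-anal} applies.

In elastodynamics with the density $\varrho$ and isotropic moduli $\mathbb C$, let $v$ be $\varrho^{1/2}$ times the velocity and $w$ be $\mathbb C^{-1/2}$ times the stress. Then \eqref{iso} holds with the shear and pressure speeds $c_1<c_2$. Keep $v_j$ only at the nodes which are even in the direction $j$ and odd in the others, the normal stresses at the nodes which are odd in all directions, and the shear stress $jk$ at the nodes which are even exactly in the directions $j$ and $k$. This is the velocity--stress scheme of \cite{Vir} with the layers of \cite{CoT}, backed by a frictionless rigid wall. Proposition~\ref{prop-stab} applies with $r=2$.

For the velocity generated by a bulk force, no derivative is lost. Indeed, with $\varDelta_i=\lambda^2-c_i^2q(\kappa)$, the corresponding block of $(\lambda-L(\kappa))^{-1}$ is
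\[
\frac\lambda{\varDelta_1}I+(c_2^2-c_1^2)\frac{\lambda\,\kappa\kappa^\top}{\varDelta_1\varDelta_2}.
\]
Since $c_2^2\varDelta_1-c_1^2\varDelta_2=(c_2^2-c_1^2)\lambda^2$, one of the $|\varDelta_i|$ is at least $|\lambda|^2/C$. Using \eqref{symb} for the other, we bound the block by $C/(|\lambda|\cos\psi)$. The proof of Proposition~\ref{prop-stab}, applied to this block, gives $\nT{Pv}\le CT\log^d(2+T/\ell)\nT f$.

\subsection{A dielectric slab}

The exponential in \eqref{est-scat} cannot be replaced by a polynomial. That a heterogeneity away from the layer may cause instability is known for the differential equations \cite{BKW}. We check that it persists on all fine grids.

Take $c=1$ and the fields $(E_3,H_1,H_2)$ in $(0,b)\times(0,\pi)$. Let the permittivity be $3$ for $x_1<x_0:=3\sqrt2\pi/4$ and $1$ elsewhere. Let $a_j=1$, $\alpha_j=\sigma_2=0$, and let $\sigma_1$ be continuous, supported in $[b-1,b]$, with the integral $3\pi/4$. Put $k_1=(-1-3s^2)^{1/2}$ and $k_2=(1+s^2)^{1/2}$ near $s_0=i/\sqrt2$, where both equal $1/\sqrt2$. A mode $E_3=e^{st}y(x_1)\sin x_2$ exists if
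\[
k_1\cot(k_1x_0)+k_2=k_2\Big(1-\coth\Big(k_2\Big(b-x_0+\frac{3\pi}{4s}\Big)\Big)\Big).
\]
The left-hand side vanishes at $s_0$. Along $s=i\omega$ it is real with a negative derivative, so its complex derivative at $s_0$ is $i\vartheta$ with $\vartheta>0$. Let $\epsilon=e^{-\sqrt2(b-x_0)}$ and $b\to\infty$. For $|s-s_0|=O(\epsilon)$, the right-hand side is $i\sqrt2\,\epsilon(1+o(1))$. Rouch\'e's theorem gives a root $s=s_0+\sqrt2\,\epsilon(1+o(1))/\vartheta$, which has a positive real part.

Fix such $b$. The discrete modes with the factor $\sin x_2$ are the zeros of the value $y(b)$ obtained by shooting from $x_1=0$. This is a consistent one-step method for a linear differential system with piecewise continuous coefficients, so it converges locally uniformly in $s$. By Hurwitz's theorem, all fine grids have a mode with $\Re s$ bounded below by a positive number. The mode does not vanish in the slab. The Green function of the recurrence, a product of two solutions divided by their Wronskian, therefore has a pole there. So a source in the slab produces exponential growth, and the hypothesis $M=I$ in Proposition~\ref{prop-stab} cannot be omitted.

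\end{document}
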